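# Sharp tail bounds for the corrector in stochastic homogenization of percolation models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stochastic integrability of the stationary corrector for two percolation models on $\mathbb Z^d$, $d>2$. For the modified Bernoulli model, where Lamacz, Neukamm and Otto bounded all moments, we prove that the tail is Gaussian up to a logarithmic correction, and that such a correction is necessary for $d=3$. For ordinary Bernoulli percolation with any supercritical parameter, where a stretched exponential bound was known, we prove that the tail is exponential and identify its rate. The argument combines Talagrand's convex distance inequality with estimates on level sets of the Green's function.

**Keywords:** quantitative stochastic homogenization, percolation, corrector, large deviations.

## 1 Introduction

Let $(\mathbb Z^d,\mathbb B^d)$, $d>2$, be the nearest-neighbor lattice, with random conductances $a:\mathbb B^d\to[0,1]$. A bond is *open* if its conductance is positive. For a fixed unit vector $e\in\mathbb R^d$, the *corrector equation*
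$$\nabla^*\big(a(\nabla\phi+e)\big)=0\tag{1}$$
says that $x\mapsto e\cdot x+\phi(x)$ is harmonic. We study it for two laws $\mathbb P$ with independent conductances.

- **(M)** Bonds parallel to $e_1$ have conductance $1$. Every other bond has conductance $1$ with probability $\lambda\in(0,1)$, and $0$ otherwise.
- **(P)** The conductances are i.i.d. in $\{0\}\cup[a_0,1]$ for some $a_0>0$, and a bond is open with probability $\lambda\in(p_c(d),1)$.

Let $\mathcal C$ be the infinite cluster; in (M) it is all of $\mathbb Z^d$. The main theorem of Lamacz, Neukamm and Otto [LNO] states that in (M) there is a stationary solution $\phi$ with finite moments of every order. For (P), which includes supercritical Bernoulli percolation, Dario [D] obtained a tail bound $C\exp(-ct^\gamma)$ with a small exponent $\gamma>0$. We find the true exponent in both models.

**Theorem (main result).** *Let $d>2$.*

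- *In (M), for $e\ne\pm e_1$ and large $t$,*
$$\exp(-Ct^2)\le\mathbb P(|\phi(0)|>t)\le\exp\big(-t^2(\log t)^{-C}\big).$$
*For $d=3$ the upper bound is false without a logarithm.*
- *In (P),*
$$\mathbb P(0\in\mathcal C,\ |\phi(0)|>t)=\exp\big(-\kappa(e)t+o(t)\big).$$
*Here $\kappa(e)\in(0,\infty)$ is the exponential decay rate of the probability that the cluster of $0$ is finite and reaches $\{e\cdot x\ge t\}$.*

**Relation to stochastic homogenization.** For uniformly elliptic coefficients, moment bounds go back to Gloria and Otto [GO1], and nearly Gaussian bounds are known [AKM, GO2]. Degenerate conductances under moment conditions are treated in [AN, GQ]. On percolation clusters, the best previous result that we know of is [D], which builds on the regularity theory of Armstrong and Dario [AD]. Gloria and Qi [GQ] recently described its optimality as unclear.

From surface-order heuristics, Dario conjectured the exponents $\gamma=\frac{d-1}{d}s$ with $s<2$. For $d>2$, our theorem confirms this for $\gamma\le1$ and refutes it for $\gamma>1$.

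We take the moment bounds of [LNO, D] as input and show that they improve themselves. As in [GO1, LNO], the sensitivity of $\phi(0)$ is the product of a Green's function gradient and a corrector gradient. With Talagrand's inequality [T] in place of a spectral gap, we can evaluate the corrector gradient in a *typical* configuration. Only the Green's function has to be estimated in the atypical one.

The method uses independence, so it does not cover the general spectral gap ensembles of [LNO]. We do not treat $d=2$, and we do not determine the power of the logarithm in (M).

**Connection to random walks in random environments.** Sublinear growth of the corrector is the key step in the quenched invariance principles of [SS, BB, MP], and [LNO] gives subpolynomial growth in (M). Corollary 1 below identifies the growth: it is $(\log R)^{1/2+o(1)}$ in (M) and asymptotic to $\frac d{\kappa(e)}\log R$ in (P).

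In (P), large values are caused by dead ends. Related traps govern biased walks, see Fribergh and Hammond [FH1]. Decay rates of finite connections are classical [CCN] and are studied more finely in [AK, FH2].

**Structure of the paper.** Section 2 fixes the framework and lists the results we quote. Section 3 states the theorems and derives them from auxiliary statements, which are proved in Section 4. The appendix constructs the stationary corrector.

We use the following notation:

- $|x|$ is the maximum norm, $B_R(x)=\{y\in\mathbb Z^d:|y-x|\le R\}$, and $B_R=B_R(0)$;
- $\partial K$ is the set of bonds with exactly one endpoint in $K$, and $a(\partial K)=\sum_{b\in\partial K}a(b)$;
- "connected" and "cluster" refer to open bonds;
- $c,C,s_0$ are positive constants depending only on $d$, $\mathbb P$ and $e$;
- $s\ge s_0$ is a large integer, and $X\lessapprox Y$ means $X\le(\log s)^CY$.

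## 2 General framework

### 2.1 Lattice and discrete differential calculus

For $b=\{x,x+e_i\}$ put $\nabla v(b)=v(x+e_i)-v(x)$ and $e(b)=e\cdot e_i$. Let $\nabla^*$ be the adjoint of $\nabla$, let $\delta=\mathbf 1_{\{0\}}$, and set
$$L=\nabla^*a\nabla,\qquad\mathcal E(v)=\sum_b a|\nabla v|^2,\qquad v_{[h_1,h_2]}=\min\{(v-h_1)_+,\,h_2-h_1\}.$$
If $v\ge0$ is supported on at most $n$ vertices, the coarea formula and the Cauchy–Schwarz inequality give
$$\int_0^\infty a(\partial\{v>h\})\,dh=\sum_b a|\nabla v|\le\big(2dn\,\mathcal E(v)\big)^{1/2}.\tag{2}$$

For $T>0$ let $G_T\in\ell^1$ and $\phi_T\in\ell^\infty$ be the unique solutions of
$$(T^{-1}+L)G_T=\delta,\qquad(T^{-1}+L)\phi_T=-\nabla^*(ae).$$
By the maximum principle, $G_T$ is positive on the cluster of $0$, vanishes elsewhere, and increases with $T$. We write $G=\lim_{T\to\infty}G_T$.

### 2.2 Random conductance field

In both models, $\mathbb P$ is a product measure on a compact product space $\Omega$. Its expectation is $\langle\cdot\rangle$. A field is *stationary* if $\varphi(a,x+z)=\varphi(a(\cdot+z),x)$. We quote four facts.

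**(F1)** In (P) the infinite cluster is unique. The cluster of $0$ is finite and leaves $B_R$ with probability at most $C\exp(-cR)$ [G, Chapter 8].

**(F2)** In (P), with probability at least $1-C\exp(-c\ell)$, the configuration restricted to $\{0,\dots,10\ell\}^d$ has exactly one component of diameter at least $\ell$, and this component meets every translate of $\{0,\dots,\ell\}^d$ inside the cube [PP]. See also [AP] and [G, Section 7.4].

**(F3)** In (M), equation (1) has a stationary solution with mean zero and all moments finite [LNO]. In (P), it has a solution $\chi$ on $\mathcal C$ with shift-covariant increments such that
$$\sup_{x,y}\big\langle|\chi(x)-\chi(y)|^p\mathbf 1_{x,y\in\mathcal C}\big\rangle<\infty\quad\text{for all }p<\infty$$
[D, Theorem 1].

**(F4)** For a subset $A$ of a finite product of probability spaces, let
$$\rho(a)=\sup_{\alpha\ge0,\ \|\alpha\|_2\le1}\ \inf_{a'\in A}\sum_{b:\,a(b)\ne a'(b)}\alpha(b).$$
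Then $\mathbb P(A)\,\mathbb P(\rho>r)\le\exp(-r^2/4)$ [T, Section 4.1].

The next lemma fixes the normalization of the corrector. It is proved in the appendix.

**Lemma 1.** *In both models there is a unique square-integrable stationary field $\phi$ that solves (1) on all of $\mathbb Z^d$, satisfies $\langle\phi(0)\mathbf 1_{0\in\mathcal C}\rangle=0$, and sums to zero on each finite cluster. All its moments are finite, and $\phi_T(0)\to\phi(0)$ in $L^2(\Omega)$ as $T\to\infty$.*

By uniqueness, reflecting $a$ through the origin changes the sign of $\phi(0)$. Upper and lower tails therefore agree. In (P) we use the lattice symmetries to assume
$$e\cdot e_1>0,\qquad e\cdot e_i\ge0\quad\text{for all }i.\tag{3}$$

## 3 Main result

**Theorem 1 (modified model).** *In (M), for all large $t$,*
$$\mathbb P(|\phi(0)|>t)\le\exp\big(-t^2(\log t)^{-C}\big).$$
*If $e\ne\pm e_1$, then also*
$$\mathbb P(|\phi(0)|>t)\ge\begin{cases}\exp\big(-Ct^2(\log t)^{-1/2}\big),&d=3,\\ \exp(-Ct^2),&d\ge4.\end{cases}$$

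For $e=\pm e_1$ the corrector vanishes. For every other $e$, Theorem 1 shows that the best constant in the main theorem of [LNO] is $\langle|\phi|^p\rangle^{1/p}=p^{1/2+o(1)}$ as $p\to\infty$.

**Theorem 2 (supercritical percolation).** *In (P), let $\pi(t)$ be the probability that the cluster of $0$ is finite and meets $\{e\cdot x\ge t\}$. Then $\kappa=\kappa(e)=\lim_{t\to\infty}-\frac1t\log\pi(t)$ exists in $(0,\infty)$, and*
$$\lim_{t\to\infty}-\frac1t\log\mathbb P\big(0\in\mathcal C,\ \phi(0)>t\big)=\kappa.$$

In particular, the increments $\phi(x)-\phi(y)$ on $\mathcal C$ have a uniformly bounded exponential moment. No uniform bound with an exponent $\gamma>1$ holds: averaging over $y$, the ergodic theorem, Jensen's inequality and Fatou's lemma would transfer it to $\phi(0)$.

**Corollary 1.** *In (M) with $e\neq\pm e_1$, almost surely for all large $R$,*
$$c(\log R)^{1/2}\le\max_{B_R}|\phi|\le(\log R)^{1/2}(\log\log R)^C.$$
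*In (P), almost surely,*
$$\lim_{R\to\infty}\frac{1}{\log R}\max_{B_R\cap\mathcal C}|\phi|=\frac d{\kappa(e)}.$$

### 3.1 Outline and proof of Theorems 1 and 2

We work outside events of probability $O(\exp(-s))$. The starting point is a version of (F4) in which only finitely many bonds are changed.

**Lemma 2.** *Let $A\subset\Omega$ be compact with $\mathbb P(A)\ge\frac12$. Outside an event of probability at most $2\exp(-s)$, the following holds. For every nonnegative $\alpha\in\ell^2(\mathbb B^d)$ there is $a'\in A$, differing from $a$ on finitely many bonds, such that*
$$\sum_{b:\,a(b)\ne a'(b)}\alpha(b)\le2\sqrt s\,\|\alpha\|_2.$$

The weights $\alpha$ may depend on $a$. Ours will be gradients, and they must also be controlled on closed bonds. The next lemma does this up to about $s$ defects. It replaces the coercivity estimate of [LNO], and the passage from $v$ to $\tilde v$ is a variant of the coarsening in [AD].

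**Lemma 3 (coercivity).** *There is an event $\mathcal G_s$ of probability at least $1-\exp(-s)$ on which the following holds. Let $R\ge s$ be an integer and let $v\ge0$ be supported in $\mathcal C\cap B_R$. Then there is a function $\tilde v$, supported in $B_{2R}$ and taking only values of $v$, that equals $v$ on $\mathcal C$, is constant on each finite cluster, and satisfies*
$$\sum_b|\nabla\tilde v|^q\le(\log R)^{C}\Big(\sum_b a|\nabla v|^q+s\max v^q\Big),\qquad q=1,2.\tag{4}$$

From this we obtain control of the level sets $K_h=\{G>h\}$, $h>0$.

**Lemma 4 (Green's function).** *On $\mathcal G_s\cap\{0\in\mathcal C\}$, the function $G$ is finite and solves $LG=\delta$. Moreover:*

1. *$\mathcal E(G_{[h_1,h_2]})\le h_2-h_1$ for $0<h_1<h_2$.*
2. *Each nonempty $K_h$ is connected and contains $0$. With $N=s+h^{-2}$, we have $|K_h|\le N^{3/2}(\log N)^C$.*
3. *For $s^{-1/2}\le h\le1$ there is $h'\in[h/4,h/2]$ with*
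$$|K_{h'}|\lessapprox s^{3/2},\qquad a(\partial K_{h'})\lessapprox s^{3/4}h^{-1/2}.\tag{5}$$

On this event define
$$v_h=(G-h)_+,\qquad\mu_h=\delta-Lv_h,\qquad m_h=\sum_x\mu_h(x)\,e\cdot x=-\sum_b a\,\nabla v_h\,e.\tag{6}$$
Since $\min\{G,h\}$ is superharmonic, $\mu_h=L\min\{G,h\}\ge0$. Since $v_h$ has finite support, $\mu_h$ has mass one. It is supported on $K_h\cup\{0\}$ and the neighbors of $K_h$.

The central estimate says that $\phi(0)$ is close to the mean displacement $m_h$. Call a nondecreasing function $\Lambda:[1,\infty)\to[1,\infty)$ an *envelope* if $R^{-1/10}\Lambda(R)$ is nonincreasing and
$$\mathbb P\big(|\phi(x)|\le\Lambda(1+|x|)\text{ for all }x\big)>\tfrac12.\tag{7}$$
By Lemma 1 and a union bound with a moment of order $p>10d$, the function $CR^{1/10}$ is an envelope.

**Proposition 1.** *Let $\Lambda$ be an envelope. There is an event $\mathcal H_s\subset\mathcal G_s$ of probability at least $1-3\exp(-s)$ such that, on $\mathcal H_s\cap\{0\in\mathcal C\}$,*
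$$|\phi(0)-m_h|\lessapprox\Lambda(s^2)\,sh\qquad\text{for all }s^{-1/2}\le h\le1.$$

The two models differ in how large $m_h$ can be. In (M), the open lines confine the level sets in the transversal directions.

**Lemma 5.** *In (M), let $v\ge0$ satisfy $Lv\le\delta$. Suppose that its support $K$ is finite, connected and contains $0$. With $P=|\partial K|$,*
$$v(x)\le2P\exp\big(-x_i^2/(4P)\big),\qquad i=2,\dots,d.$$

The lower bounds come from explicit traps.

**Lemma 6.** *In (M), let $e\ne\pm e_1$ and let $t$ be large. There is an event, determined by the bonds in $B_{Ct}$ and of probability at least $\exp(-Ct^2)$, on which $\max_{B_{Ct}}|\phi|>t$. If $d=3$, then*
$$\mathbb P\Big(\max_{B_{Ct}}|\phi|>t\Big)\ge\exp\big(-Ct^2(\log t)^{-1/2}\big).$$

For (P) we need two percolation lemmas. Order $\mathbb Z^d$ by the value of $e\cdot x$, breaking ties lexicographically. Let $\sigma(z)$ be the probability that the cluster of $0$ is finite, with first vertex $0$ and last vertex $z$.

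**Lemma 7.** *In (P), for all $n\ge1$,*
$$\lambda\sigma\big(n(z+e_1)-e_1\big)\ge(\lambda\sigma(z))^n.\tag{8}$$
*The limit defining $\kappa$ exists, and*
$$\kappa=\inf_{z:\,\sigma(z)>0}\frac{-\log(\lambda\sigma(z))}{e\cdot(z+e_1)}\in(0,\infty).\tag{9}$$

The second lemma is the transience theorem of Grimmett, Kesten and Zhang [GKZ], in an orthant. We include a proof because we need this form.

**Lemma 8.** *In (P) there are $M,c_0>0$ such that, with probability at least $c_0$, every finitely supported $v$ satisfies*
$$v(0)^2\le M\sum_{b\subset\mathbb N_0^d}a|\nabla v|^2.$$

**Proof of Theorem 1.** The lower bounds follow from Lemma 6, stationarity and a union bound. We prove the upper bound.

*Step 1. On $\mathcal H_s$, with $h=s^{-1/2}$, we have $|m_h|\lessapprox s^{1/2}$.*

We may assume $K_h\ne\emptyset$. The first coordinate does not contribute to $m_h$, because
$$\sum_x\mu_h(x)x_1=-\sum_{b\parallel e_1}\nabla v_h(b)=0.$$
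Take $h'$ from (5), and apply (4) with $q=1$ and $R=s^2$ to $v=\mathbf 1_{K_{h'}}$. There are no finite clusters, so $\tilde v=v$ and $P:=|\partial K_{h'}|\lessapprox s$.

On $K_h$ we have $v_{h'}\ge h/2$. Lemma 5, applied to $v_{h'}$, gives
$$x_i^2\le4P\log(4P/h)\lessapprox s\qquad\text{for }x\in K_h,\ i\ge2.$$
The claim follows from the description of the support of $\mu_h$.

*Step 2. Conclusion.*

By Step 1 and Proposition 1, for every envelope $\Lambda$,
$$\mathbb P\big(|\phi(0)|>s^{1/2}\Lambda(s^2)(\log s)^C\big)\le3\exp(-s).$$
The choice $\Lambda=CR^{1/10}$ shows that $\phi(0)$ has an exponential moment. Hence $C(10+\log R)$ is also an envelope. Using it gives
$$\mathbb P\big(|\phi(0)|>s^{1/2}(\log s)^C\big)\le3\exp(-s),\tag{10}$$
which implies the upper bound. ∎

**Proof of Theorem 2.** Let $t$ be large and take
$$s=\lceil t^{1.01}\rceil,\qquad h=s^{-1/3},\qquad\Lambda=CR^{1/10}.$$
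Then $\Lambda(s^2)sh=Cs^{13/15}$ and $s^{3/4}h^{-1/2}=s^{11/12}$. On $\mathcal H_s\cap\{0\in\mathcal C\}$, Proposition 1 and (5) give
$$|\phi(0)-m_h|\le t^{0.9},\qquad|K_{h'}|\le t^{1.55},\qquad|\{b\in\partial K_{h'}\text{ open}\}|\le t^{0.95}.\tag{11}$$

*Step 1. Upper bound.*

Suppose that in addition $\phi(0)>t$. By (6) and (11), the set $K_h\subset K_{h'}$ meets $\{e\cdot x\ge t-2t^{0.9}\}$. Closing the set $S$ of open bonds in $\partial K_{h'}$ makes $K_{h'}$ the cluster of $0$. The resulting configuration belongs to the event defining $\pi(t-2t^{0.9})$.

The set $S$ consists of at most $t^{0.95}$ bonds of $B_{t^2}$, so there are at most $\exp(Ct^{0.95}\log t)$ choices for it. For fixed $S$ and any event $E$, the probability that closing $S$ produces a configuration in $E$ is at most $(1-\lambda)^{-|S|}\mathbb P(E)$. By Lemma 7,
$$\mathbb P(0\in\mathcal C,\ \phi(0)>t)\le3\exp(-s)+\exp(Ct^{0.95}\log t)\,\pi(t-2t^{0.9})=\exp(-\kappa t+o(t)).$$

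*Step 2. Construction of a dead end.*

Fix $\varepsilon>0$ and a vertex $z$ that attains (9) up to $\varepsilon$. Let $y$ be the first positive integer multiple of $z+e_1$ with $e\cdot y\ge t+t^{0.95}$. Let $F_t$ be the event that both of the following hold.

(a) The bond $\{y-e_1,y\}$ is open. After closing it, the cluster $Z$ of $0$ lies in $B_{t^2}$ and has first vertex $0$ and last vertex $y-e_1$.

(b) Every $v$ supported in $B_{t^2}(y)$ satisfies $v(y)^2\le M\sum_{b\subset y+\mathbb N_0^d}a|\nabla v|^2$.

The event $F_t$ is determined by the bonds in $B_{2t^2}$. Condition (a) involves only bonds with an endpoint in $\{e\cdot x<e\cdot y\}$, so by (3) it is independent of (b). Lemmas 7 and 8 and (F1) give, for large $t$,
$$\mathbb P(F_t)\ge c_0\lambda\big(\sigma(y-e_1)-C\exp(-ct^2)\big)\ge\exp\big(-(\kappa+2\varepsilon)t\big).\tag{12}$$

*Step 3. Lower bound.*

By (12), it suffices to show that
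$$\mathbb P\big(F_t\setminus\{0\in\mathcal C,\ \phi(0)>t\}\big)\le4\exp(-t^{1.01}).\tag{13}$$
On $F_t$, the cluster of $y$ leaves $B_{t^2}(y)$, since otherwise its indicator would violate (b). By (F1) and Proposition 1, we may therefore assume that $y\in\mathcal C$ and that the translate of $\mathcal H_s$ to $y$ occurs.

Let $K_h$, $v_h$ and $m_h$ now be centered at $y$. From (b) and (6),
$$v_h(y)^2\le M\mathcal E(v_h)\le Mv_h(y),$$
so $\mathcal E(v_h)\le M$. Then (2) and (6) give $|m_h|\le(2dM|K_h|)^{1/2}$, and (11) yields $|\phi(y)|\le2t^{0.9}$.

The only open bond leaving $Z$ ends at $y$. By the maximum principle, $e\cdot x+\phi(x)$ is constant on $Z\cup\{y\}$. Thus $0\in\mathcal C$ and $\phi(0)=e\cdot y+\phi(y)>t$. ∎

**Proof of Corollary 1.** The upper bounds follow from a union bound and the Borel–Cantelli lemma. In (M), use (10) with $s=\lceil(d+2)\log R\rceil$. In (P), use Theorem 2 along $R=2^k$, together with monotonicity in $R$.

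For the lower bound in (P), take $t=d\log R/(\kappa+3\varepsilon)$. The box $B_R$ contains at least $cR^dt^{-2d}$ independent translates of $F_t$. By (12), the probability that none occurs is at most $\exp(-R^\beta)$, for some $\beta=\beta(\varepsilon)>0$. The translates of the exceptional event in (13) have total probability at most $CR^d\exp(-t^{1.01})$. Both bounds are summable in $R$, and $\varepsilon$ is arbitrary.

In (M), take $t=c(\log R)^{1/2}$ with $c$ small. The event of Lemma 6 then has probability at least $R^{-1}$, and it has at least $R^2$ independent translates in $B_R$. The Borel–Cantelli lemma applies again. ∎

## 4 Proofs of the auxiliary lemmas

### 4.1 Proof of Lemma 2

Let $\mathcal F_N$ be generated by the bonds not contained in $B_N$. Define $\rho_N(a)$ as in (F4), with the infimum restricted to those $a'\in A$ that agree with $a$ on these bonds, and with $\inf\emptyset=\infty$.

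The value $\rho_N(a)$ depends only on which of the compact sets
$$\{a:\ a=a'\text{ off }S\text{ for some }a'\in A\}$$
contain $a$, where $S$ ranges over the sets of bonds in $B_N$. Hence $\rho_N$ is measurable, and the infimum is attained when it is finite.

Applying (F4) conditionally on $\mathcal F_N$ gives
$$\mathbb P(\rho_N>2\sqrt s)\le\big\langle\min\{1,\ \exp(-s)/\mathbb P(A\mid\mathcal F_N)\}\big\rangle.$$
By backward martingale convergence and Kolmogorov's zero-one law, $\mathbb P(A\mid\mathcal F_N)\to\mathbb P(A)\ge\frac12$ almost surely. So the event that $\rho_N>2\sqrt s$ for every $N$ has probability at most $2\exp(-s)$. ∎

### 4.2 Proof of Lemma 3

For use in Lemma 8, we prove Lemmas 3 and 4 on a graph $D$ that is either $\mathbb Z^d$ or, in model (P), the orthant $\mathbb N_0^d$. All notions then refer to $D$, and $\mathcal C$ is the union of its infinite clusters.

*Step 1. There are few bad vertices.*

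Let $\ell=\lceil(\log R)^2\rceil$. For $x\in D$ fix a translate $Q(x)\subset D$ of $\{0,\dots,10\ell\}^d$ that contains $B_{5\ell}(x)\cap D$.

In (P), call $x$ *good* if $Q(x)$ has the property in (F2). In (M), call $x$ good if, for each $i\ne1$, one of the bonds $\{x+je_1,x+je_1+e_i\}$ with $0\le j<\ell$ is open. In both cases $x$ is bad with probability at most $C\exp(-c\ell)$, and this event depends only on the bonds in $B_{10\ell}(x)$.

Split $B_{2R}\cap D$ into residue classes modulo $21\ell$. Within one class these events are independent. A given class therefore contains at least $s$ bad vertices with probability at most
$$\big(C|B_{2R}|\exp(-c\ell)\big)^s\le R^{-2s}.$$
Let $\mathcal G_s$ be the event that, for every integer $R\ge s$, the box $B_{2R}$ contains at most $(21\ell)^ds$ bad vertices. Its complement has probability at most $\sum_{R\ge s}(21\ell)^dR^{-2s}\le\exp(-s)$.

*Step 2. Construction of $\tilde v$.*

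In (M) put $\tilde v=v$. In (P), call a cluster *small* if its diameter is less than $\ell$. For each small cluster $Z$ choose, if possible, a vertex $r_Z$ within distance $\ell$ of $Z$ whose cluster is not small, and put $\tilde v=v(r_Z)$ on $Z$. Everywhere else put $\tilde v=v$. Then $\tilde v$ is supported in $B_{R+2\ell}$, and only (4) remains to be checked.

We claim that, for good $x$ and $b=\{x,x+e_i\}$,
$$|\nabla\tilde v(b)|\le\sum_{b'\subset Q(x)\text{ open}}|\nabla v(b')|.\tag{14}$$
In (M), the endpoints of $b$ are connected inside $Q(x)$, so this is clear.

In (P), let $y$ be an endpoint of $b$. The cube $y+\{0,\dots,\ell\}^d$ meets the large component of $Q(x)$. Thus $r_Z$ exists if $y$ lies in a small cluster $Z$. In all cases, $\tilde v(y)=v(r)$ for some $r\in B_{2\ell}(x)$ whose cluster is not small. Since $B_\ell(r)\cap D\subset Q(x)$, the component of $r$ in $Q(x)$ has diameter at least $\ell$. By uniqueness in (F2), the two vertices $r$ obtained from the endpoints of $b$ are connected inside $Q(x)$. This proves (14).

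Raise (14) to the power $q$ and sum over good $x$. Each cube has at most $C\ell^d$ bonds, and each bond lies in at most $C\ell^d$ of the cubes. The sum is therefore at most $C\ell^{2d}\sum_b a|\nabla v|^q$. The bad vertices contribute at most $d(21\ell)^ds\max v^q$. This gives (4). ∎

### 4.3 Proof of Lemma 4

Step 1 is a crude form of known isoperimetric bounds for percolation clusters, see [Pe]. Step 2 is the standard passage from isoperimetry to potentials, compare [LMS].

*Step 1. Isoperimetry.*

Let $K\ni0$ be connected with $s\le n=|K|<\infty$, so that $K\subset B_n$. Lemma 3 turns $\mathbf 1_K$ into the indicator of a finite set $\tilde K\supset K$. Every coordinate line that meets $\tilde K$ contains a bond of $\partial\tilde K$, also in the orthant. The Loomis–Whitney inequality and (4) give
$$n^{2/3}\le n^{(d-1)/d}\le|\partial\tilde K|\le(\log n)^{C_0}\big(a(\partial K)+s\big).$$
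Consequently,
$$a(\partial K)\ge\tfrac12n^{2/3}(\log n)^{-C_0}\qquad\text{if }n\ge n_0:=s^{3/2}(\log s)^{2C_0}.\tag{15}$$

*Step 2. Estimates for $G_T$.*

The sets $K_h^T=\{G_T>h\}$ are finite. By the maximum principle, each of their components contains $0$. Testing the equation with $v=(G_T)_{[h_1,h_2]}$ gives
$$\mathcal E(v)\le\sum_b a\,\nabla v\,\nabla G_T\le v(0)\le h_2-h_1.\tag{16}$$
Taking for $h_1,h_2$ the values of $G_T$ at the endpoints of a bond shows that $a|\nabla G_T|\le1$.

For $n\ge n_0$, consider the interval $I_n=\{h>0:n\le|K_h^T|<2n\}$. If it has endpoints $h_1<h_2$, the corresponding $v$ is supported on fewer than $2n$ vertices. By (2), (15) and (16),
$$\tfrac12n^{2/3}(\log2n)^{-C_0}|I_n|\le(4dn|I_n|)^{1/2},\qquad\text{so}\qquad|I_n|\le Cn^{-1/3}(\log n)^{2C_0}.$$
If $|K_h^T|=n\ge n_0$, the intervals $I_{2^jn}$, $j\ge0$, cover $(0,h]$. Hence $h\le Cn^{-1/3}(\log n)^{2C_0}$. In all cases, uniformly in $T$,
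$$|K_h^T|\le N^{3/2}(\log N)^C,\qquad N=s+h^{-2}.$$

*Step 3. Conclusion.*

The set $K_h$ is the increasing union of the sets $K_h^T$, which gives assertion 2. In particular, $G$ is finite somewhere on the cluster of $0$. Since $a|\nabla G_T|\le1$, it is finite everywhere. Letting $T\to\infty$ gives $LG=\delta$ and, by Fatou's lemma in (16), assertion 1. Finally, (2) applied to $G_{[h/4,h/2]}$ yields
$$\int_{h/4}^{h/2}a(\partial K_{h'})\,dh'\le\big(d|K_{h/4}|h/2\big)^{1/2}\lessapprox s^{3/4}h^{1/2},$$
which gives assertion 3. ∎

### 4.4 Proof of Proposition 1

By Lemma 1 there are a sequence $T_j\to\infty$ and a Borel set $\Omega_0$ of full measure on which (1) holds and $\phi_{T_j}(x)\to\phi(x)$ for every $x$. By inner regularity, choose a compact set $A\subset\Omega_0$ inside the event in (7), with $\mathbb P(A)\ge\frac12$.

Let $\mathcal H_s$ be the intersection of $\Omega_0$, $\mathcal G_s$ and the good event of Lemma 2. Fix $a\in\mathcal H_s$ with $0\in\mathcal C$, and fix $h\in[s^{-1/2},1]$.

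*Step 1. Comparison with a typical configuration.*

Let $a'\in A$ differ from $a$ on finitely many bonds. Primes refer to $a'$, and $u'(x)=e\cdot x+\phi'(x)$. Subtracting the two regularized equations gives
$$(T^{-1}+L)(\phi_T-\phi_T')=-\nabla^*\big((a-a')(\nabla\phi'_T+e)\big).$$
Test with $G_T$ and let $T=T_j\to\infty$. The resulting sum has finitely many terms, so
$$\phi(0)-\phi'(0)=-J(G),\qquad\text{where }J(v):=\sum_b(a-a')\nabla v\,\nabla u'.$$
The function $u'$ is $a'$-harmonic on all of $\mathbb Z^d$. Hence
$$J(v)=\sum_xu'\,Lv\qquad\text{for finitely supported }v.\tag{17}$$
In particular, $J(v_h)=\phi'(0)-\sum_x\mu_hu'$. Writing $g=\min\{G,h\}=G-v_h$, we obtain
$$\phi(0)-m_h=\sum_x\mu_h\phi'-J(g).\tag{18}$$
By Lemma 4, $\mu_h$ is supported in $B_{s^2-1}$. The first term on the right is therefore at most $\Lambda(s^2)\le\Lambda(s^2)sh$ in absolute value.

*Step 2. Dyadic decomposition.*

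Write $g=\sum_{k\ge1}g_k$ with $g_k=G_{[2^{-k}h,\,2^{1-k}h]}$. By Lemma 4, both $\max g_k$ and $\mathcal E(g_k)$ are at most $2^{-k}h$. Since $s+4^kh^{-2}\le2\cdot4^ks$, the same lemma shows that $g_k$ is supported in $B_{R_k}$, where $R_k=16^ks^2$. Lemma 3 and $sh\ge1$ give
$$\|\nabla\tilde g_k\|_2^2\le(\log R_k)^C\big(2^{-k}h+4^{-k}sh^2\big)\le(\log R_k)^C2^{1-k}sh^2.\tag{19}$$

The function $\tilde g_k-g_k$ has finite support and is constant on the clusters of $a$. Thus $J(g_k)=J(\tilde g_k)$ by (17). On bonds touching $B_{2R_k}$ we have $|\nabla u'|\le3\Lambda(4R_k)$, because $a'\in A$. It follows that
$$|J(g)|\le3\sum_{b:\,a(b)\ne a'(b)}\alpha(b),\qquad\alpha:=\sum_{k\ge1}\Lambda(4R_k)|\nabla\tilde g_k|.\tag{20}$$

*Step 3. Choice of $a'$.*

The weight $\alpha$ depends on $a$ and $h$, but not on $a'$. Since $\Lambda(4R_k)\le2\cdot2^{2k/5}\Lambda(s^2)$, estimate (19) gives
$$\|\alpha\|_2\le C\Lambda(s^2)\sqrt s\,h\sum_{k\ge1}2^{-k/10}(\log R_k)^C\lessapprox\Lambda(s^2)\sqrt s\,h.$$
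Now take the configuration $a'$ that Lemma 2 provides for this weight. Then (20) yields $|J(g)|\lessapprox\Lambda(s^2)sh$, and (18) completes the proof. ∎

### 4.5 Proof of Lemma 5

We use an exponential weight in the manner of Agmon [Ag].

*Step 1. Poincaré inequality along the open lines.*

Fix $i\ge2$. Let $n_j$ be the largest number of points of $K$ on an $e_1$-line in the layer $\{x_i=j\}$. Since $d>2$, there is $k\notin\{1,i\}$. The $e_k$-lines through these $n_j$ points are distinct, lie in the layer, and each contains a bond of $\partial K$. Hence $\sum_jn_j\le P$.

Let $f$ be supported in $K$, and let $x\in K$ lie in layer $j$. Moving from $x$ in direction $e_1$, we leave $K$ within $n_j$ steps. So $f(x)^2$ is at most $n_j$ times the energy of $f$ on that line. Therefore
$$\max f^2\le P\,\mathcal E(f),\qquad\sum_{x\in K}n_{x_i}^{-2}f(x)^2\le\mathcal E(f).\tag{21}$$

*Step 2. Weighted energy estimate.*

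By symmetry, it suffices to consider a point of $K$ with $x_i=r\ge0$. By connectedness, $n_j\ge1$ for $0\le j\le r$. Put
$$\Delta_j=\frac1{2(n_j+n_{j+1})},\qquad\eta(x)=\exp\Big(\sum_{0\le j<\min\{x_i,r\}}\Delta_j\Big),\qquad f=\eta v.$$
On a bond $\{x,y\}$ we have the identity
$$|\nabla f|^2=\nabla v\,\nabla(\eta^2v)+v(x)v(y)|\nabla\eta|^2.$$
The last term vanishes unless $x,y$ lie in layers $j,j+1$ with $0\le j<r$. In that case it equals
$$4\sinh^2(\Delta_j/2)f(x)f(y)\le2\Delta_j^2f(x)f(y)\le\tfrac14\big(n_j^{-2}f(x)^2+n_{j+1}^{-2}f(y)^2\big).$$
Multiply by $a$ and sum. Using $Lv\le\delta$ and (21), we get $\mathcal E(f)\le f(0)+\frac12\mathcal E(f)$. The first inequality in (21) now gives $\max f\le2P$. By Cauchy–Schwarz, $\sum_{0\le j<r}\Delta_j\ge r^2/(4P)$, and the lemma follows. ∎

### 4.6 Proof of Lemma 6

After permuting the transversal coordinates, we may assume $e\cdot e_2\ne0$.

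*Step 1. A criterion.*

Let $U\ni0$ be a finite subset of $\{|x_1|<W,\ 0\le x_2<n\}$. Suppose that every open bond leaving $U$ ends in $\{|x_1|=W\}$ or in $\{x_2=n\}$. Let $(X_r)$ be the walk with generator $-L$ started at $0$, with law $\mathbf P$ and expectation $\mathbf E$. Let $\tau$ be its exit time from $U$, and suppose that
$$\mathbf E\tau\le W^2/4.\tag{22}$$

Both $X^1_r$ and $(X^1_r)^2-2r$ are martingales. Thus $\mathbf EX_\tau^1=0$ and $\mathbf P(|X^1_\tau|=W)\le\frac12$, so $\mathbf EX^2_\tau\ge n/2$. Harmonicity gives $\phi(0)-\mathbf E\phi(X_\tau)=e\cdot\mathbf EX_\tau$. With $\bar U$ denoting $U$ together with its neighbors,
$$2\max_{\bar U}|\phi|\ge\tfrac n2|e\cdot e_2|-\sum_{i\ge3}|\mathbf EX_\tau^i|.\tag{23}$$

*Step 2. A sheet.*

Take $W=2n$ and $U=\{|x_1|<W,\ 0\le x_2<n,\ x_3=\dots=x_d=0\}$. Require the bonds $\{x,x+e_2\}$, $x\in U$, to be open. Require all other bonds that touch $U$ and are not parallel to $e_1$ to be closed. This has probability at least $\exp(-Cn^2)$.

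On $U$ we have $-L[x_2(x_2+1)]=2$. Hence $\mathbf E\tau\le n(n+1)/2$, and (22) holds. Now (23) with $n=\lceil Ct\rceil$ proves the first assertion.

*Step 3. A funnel for $d=3$.*

We use a widening channel to create a drift. That reversible walks can move faster than diffusively by a logarithmic factor was shown by Barlow and Perkins [BP].

For a large integer $w$, let $m=\lfloor\log_4w\rfloor$ and $n=mw$. For an integer $W\le w^2$ to be chosen, set
$$U_k=\{|x_1|<W,\ kw\le x_2<(k+1)w,\ 0\le x_3<4^k\},\qquad U=\bigcup_{0\le k<m}U_k.$$
Then $|U|\le w^4$. Let $E_1$ be the event that all bonds of $\partial U$ that are not parallel to $e_1$ and do not end in $\{x_2=n\}$ are closed. We have $\mathbb P(E_1)\ge\exp(-CWwm)$.

For $x\in U_k$, $k<m$, and $j\in\{0,1,2,3\}$, put
$$y_{x,j}=x+we_2+j4^ke_3\in U_{k+1}.$$
The map $(x,j)\mapsto y_{x,j}$ is injective. Let $\gamma_{x,j}$ be the lattice path from $x$ to $y_{x,j}$ that follows first $e_2$ and then $e_3$. It has at most $2w$ bonds, and each bond lies on at most $4w$ of these paths.

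For a bond $b$ not parallel to $e_1$, let $\xi(b)=1+2\min\{j\ge0:b+je_1\text{ is open}\}$. This bounds the chemical distance $\operatorname{dist}_a(b)$ between the endpoints of $b$. By [LNO, Lemma 4], $\sum_b\operatorname{dist}_a(b)^{-p}|\nabla f|^2\le C_p\,\mathcal E(f)$ for $p>d+1$. Hence
$$\sum_{b\not\parallel e_1}\xi^{-5}|\nabla f|^2\le C\mathcal E(f).\tag{24}$$

Along each path the $\xi(b)$ are i.i.d. with all moments finite. By a tenth-moment bound, the inequality
$$\sum_{b\in\gamma_{x,j}}\xi(b)^5\le(2\langle\xi^5\rangle+1)w$$
fails with probability at most $Cw^{-5}$. The event $E_2$ that it holds for all $4|U|$ paths therefore has probability at least $\frac12$. It is independent of $E_1$, because no $e_1$-translate of a path bond is among the bonds defining $E_1$.

On $E_2$, let $f$ be supported in $U$. Cauchy–Schwarz along the paths and (24) give
$$4\sum_xf(x)^2\le2\sum_{x,j}f(y_{x,j})^2+2\sum_{x,j}|f(x)-f(y_{x,j})|^2\le2\sum_xf(x)^2+Cw^2\mathcal E(f).$$
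So the lowest Dirichlet eigenvalue of $L$ on $U$ is at least $cw^{-2}$. It follows that $\mathbf P(\tau>r)\le|U|^{1/2}\exp(-cr/w^2)$, and thus $\mathbf E\tau\le C_1w^2m$ with $C_1$ independent of $W$.

Choose $W=\lceil2w\sqrt{C_1m}\rceil$, so that (22) holds. On $E_1\cap E_2$, estimate (23) and $|X^3_\tau|\le w$ give $\max_{\bar U}|\phi|\ge cmw$. Moreover,
$$\mathbb P(E_1\cap E_2)\ge\exp(-Cw^2m^{3/2}).$$
Taking $w=\lceil Ct/\log t\rceil$ proves the second assertion. ∎

### 4.7 Proofs of Lemmas 7 and 8

**Proof of Lemma 7.** This is the usual concatenation argument, compare [CCN]. A given finite connected subgraph is a cluster with probability $\lambda^k(1-\lambda)^l$, where $k$ counts its bonds and $l$ counts the other bonds touching it.

Take two such subgraphs with first vertex $0$ and last vertices $z$ and $z'$. Translate the second by $z+e_1$; by (3) the two are now vertex-disjoint. Join them by the bond $\{z,z+e_1\}$. For fixed $z,z'$ this operation is injective. Every bond that must be closed for the union must be closed for one of the two pieces. Therefore
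$$\sigma(z+e_1+z')\ge\lambda\sigma(z)\sigma(z'),$$
and (8) follows by induction.

Let $\kappa\in[0,\infty)$ denote the infimum in (9). Using (8) with $n=\lceil(t+1)/(e\cdot(z+e_1))\rceil$ gives $\limsup-\frac1t\log\pi(t)\le\kappa$.

Conversely, a cluster counted in $\pi(t)$ has first and last vertices $x,y$ with $e\cdot(y-x)\ge t$. For such a pair, $\sigma(y-x)\le\lambda^{-1}\exp(-\kappa t)$. Summing over $x,y\in B_{t^2}$ and using (F1),
$$\pi(t)\le Ct^{4d}\exp(-\kappa t)+C\exp(-ct^2).$$
So the limit exists and equals $\kappa$. It is positive by (F1). ∎

**Proof of Lemma 8.** We work in $D=\mathbb N_0^d$. Almost surely, the cubes $\{0,\dots,10\ell\}^d$ with $\ell=2^k$ have the property in (F2) for all large $k$. The large component of such a cube has diameter at least $8\ell$, so it lies in the large component of the next cube. Thus $D$ contains an infinite cluster. By Harris' inequality, $0$ lies in an infinite cluster with positive probability.

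Lemma 4 on $D$, with $s$ large, now shows that $c_0:=\mathbb P(G(0)\le M)>0$ for some $M$. For finitely supported $v$, testing the equation for $G_T$ with $v$ and using Cauchy–Schwarz gives
$$v(0)^2\le G_T(0)\big(T^{-1}\|v\|_2^2+\mathcal E(v)\big).$$
Let $T\to\infty$. ∎

## Appendix: The stationary corrector

**Proof of Lemma 1.** In (M), existence and the moment bounds are (F3). In (P) we average the increments; see also the transfer lemma of [BBOS]. With $\theta=\mathbb P(0\in\mathcal C)$, set
$$\psi_n(x)=\frac{\mathbf 1_{x\in\mathcal C}}{\theta|B_n|}\sum_{y\in\mathcal C\cap B_n(x)}\big(\chi(x)-\chi(y)\big).$$
These fields are stationary and, by (F3), bounded in every $L^p(\Omega)$. For neighbors $x,x'$, on the event $x,x'\in\mathcal C$,
$$\psi_n(x)-\psi_n(x')=\frac{|\mathcal C\cap B_n(x')|}{\theta|B_n|}\big(\chi(x)-\chi(x')\big)+O_{L^2}(1/n).$$
By the ergodic theorem, a weak limit point of $\psi_n$ has the same gradient as $\chi$ on $\mathcal C$. Subtract a constant so that it has mean zero on $\mathcal C$, and call the result $\phi$.

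On a finite cluster with barycenter $\bar x$, put $\phi(x)=e\cdot(\bar x-x)$. Then (1) holds everywhere, and all moments are finite by (F1).

In both models, $L$ is a bounded nonnegative self-adjoint operator on square-integrable stationary fields. Its kernel consists of the fields that are constant on clusters. Such a field is deterministic on $\mathcal C$, by ergodicity and uniqueness of the infinite cluster. The normalization of $\phi$, with stationarity used to average over finite clusters, therefore makes $\phi$ orthogonal to this kernel. The spectral theorem gives
$$\phi_T=\phi-(1+TL)^{-1}\phi\longrightarrow\phi\qquad\text{in }L^2(\Omega).$$
This convergence also proves uniqueness. ∎
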